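\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\dal}{\square}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\left\langle #1 \right\rangle}
\newcommand{\Dpc}{D_{+,c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[An identity for a tangential derivative]{An identity for a tangential derivative to the light cone and decay estimates for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weighted $L^\infty$-$L^\infty$ estimates of Katayama and Kubo for the derivative $\pa_t+c\pa_r$ of solutions to the wave equation in three space dimensions. It consists of one identity for Kirchhoff's integral and one elementary integral estimate. It also requires one derivative fewer, and removes the logarithmic loss except at the endpoint, where the loss is necessary. As an application, the global existence theorem under the null condition is derived with no other pointwise estimate for the wave equation.
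\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A wave in three space dimensions decays like $t^{-1}$ along the light cone, while its derivatives tangential to the cone decay faster. This gain is what allows small solutions of some quadratic wave equations to exist for all time. To be specific, let $c>0$, $\dal_c=\pa_t^2-c^2\Delta_x$, $\pa_0=\pa_t$, and consider the system
\begin{equation}\label{system}
\dal_c u_i=F_i:=\sum_{j=1}^m\sum_{k=1}^3\sum_{a=0}^3 c^{ij}_{ka}(u,\pa u)\pa_k\pa_a u_j+d_i(u,\pa u)
\quad (1\le i\le m)
\end{equation}
in $(0,\infty)\times\R^3$, with
\begin{equation}\label{data}
(u,\pa_t u)|_{t=0}=(\ve f,\ve g).
\end{equation}
Here $c^{ij}_{ka}=c^{ji}_{ka}$ and $d_i$ are smooth, and vanish at the origin to first and second order, respectively. We normalize so that $c^{ij}_{k\ell}=c^{ij}_{\ell k}$ for $k,\ell\ge1$. The null forms are
\[
Q_0(v,v')=\pa_tv\,\pa_tv'-c^2\nabla_xv\cdot\nabla_xv',\qquad
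Q_{ab}(v,v')=\pa_av\,\pa_bv'-\pa_bv\,\pa_av'.
\]
The null condition says that the quadratic part of each $F_i$ is a linear combination of null forms in $(u_j,\pa^\alpha u_k)$ with $|\alpha|\le1$.

\begin{theorem}[Klainerman \cite{Kla86}, Christodoulou \cite{Chr86}]\label{Global}
Let $f,g\in C_0^\infty(\R^3;\R^m)$. Under the null condition, \eqref{system}--\eqref{data} has a unique smooth solution on $[0,\infty)\times\R^3$ for all sufficiently small $\ve>0$.
\end{theorem}

In Klainerman's proof the gain for tangential derivatives comes from the scaling operator and the Lorentz boosts. Katayama and Kubo \cite{KK08} proved it for
\[
\Dpc=\pa_t+c\pa_r,\qquad r=|x|,
\]
using only $\pa_a$ and the rotations $\Omega_{jk}=x_j\pa_k-x_k\pa_j$. Their main result, \cite[Theorem 2.1]{KK08}, is Corollary~\ref{KKThm} below; see \cite{KK08b} for its use in exterior domains. Other approaches to the null condition without scaling and boosts are due to Facci and Metcalfe \cite{FM22} and to Anderson and Zbarsky \cite{AZ22}. They rest on weighted and bilinear energy estimates.

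The proof in \cite{KK08} has two stages. First, $u$ and $\Omega_{jk}^2u$ are bounded by quoting weighted estimates of the type introduced by John \cite{Joh79} and Asakura \cite{Asa86}, mostly in the form given in \cite{KY06}. Then, following an idea of John \cite{Joh83}, these bounds are inserted into
\[
(\pa_t-c\pa_r)\Dpc(ru)=r\dal_cu+\frac{c^2}{r}\sum_{j<k}\Omega_{jk}^2u,
\]
which is integrated along incoming rays. This is done once for each of the three estimates in the theorem, with a separate argument for $r\le1$. Estimates of the kind needed in the first stage have a short proof by comparison with radial solutions (see Szpak \cite{Szp07}). The second stage then remains, and it costs two derivatives and a logarithm.

The purpose of this paper is to dispense with both stages. For $c=1$, let $W[\psi]$ be the free wave with data $(0,\psi)$. We show that
\[
(\pa_t+\pa_r)\bigl(rW[\psi]\bigr)(t,r\omega)=(t+r)\psi\bigl((t+r)\omega\bigr)+\mbox{(an integral of $\Omega_{jk}\psi$)},
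\]
where the integral is just like Kirchhoff's integral for $W[\psi]$ itself (Lemma~\ref{Identity}). Hence $u$ and $r\Dpc u$ are estimated by one and the same computation, and no earlier decay estimate is needed.

Integration by parts on the backward cone with the help of rotations is a known device for estimating $\pa u$; see Kovalyov \cite{Kov87}, Yokoyama \cite{Yok00}, and Kubota and Yokoyama \cite{KuY01}. The use of $|y|$ and $\tau+|y|$ as integration variables on that cone goes back to John \cite{Joh79}. What we add is the exact identity in the direction $\Dpc$, for which no decomposition of the cone is necessary.

\section{The Main Result}\label{sec2}

We keep the notation of \cite{KK08}. Let $Z_1,\dots,Z_7$ be the fields $\pa_a$ ($0\le a\le3$) and $\Omega_{jk}$ ($1\le j<k\le3$), and write $|v|_s=\sum_{|\alpha|\le s}|Z^\alpha v|$ and $\jb{a}=\sqrt{1+a^2}$. Given positive numbers $c,c_1,\dots,c_N$, set $c_0=0$ and $w(t,r)=\min_{0\le j\le N}\jb{c_jt-r}$. For smooth functions $G(t,x)$, $\phi(x)$, and $\psi(x)$, put
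\begin{align*}
A_{\rho,\mu,s}[G;c](t,x)&=\sup_{\substack{0\le\tau\le t\\ |y-x|\le c(t-\tau)}}
|y|\jb{\tau+|y|}^{\rho}w(\tau,|y|)^{1+\mu}|G(\tau,y)|_s,\\
B_{\rho,s}[\phi,\psi;c](t,x)&=\sup_{|y-x|\le ct}\jb{|y|}^\rho\bigl(|\phi(y)|_{s+1}+|\psi(y)|_s\bigr).
\end{align*}
The quantity to be estimated is
\[
E_c[v]=|v|_1+\jb{r}|\Dpc v|,
\]
and the decay rate is expressed through
\[
\Phi_0(t,r)=\log\Bigl(2+\frac{\jb{t+r}}{\jb{t-r}}\Bigr),\qquad
\Phi_\rho(t,r)=\jb{t-r}^{-\rho}\quad(\rho>0).
\]
We always take $t>0$ and $r=|x|>0$. In sections \ref{sec2} and \ref{sec3}, constants $C$ depend only on the displayed parameters and on the speeds.

\begin{theorem}\label{Main}
Let $\kappa\ge1$ and $\mu>0$.
\begin{enumerate}
\item[(i)] If $\dal_cu=G$ and $(u,\pa_tu)|_{t=0}=(0,0)$, then
\[
E_c[u](t,x)\le C\jb{t+r}^{-1}\Phi_{\kappa-1}(ct,r)\,A_{\kappa,\mu,1}[G;c](t,x).
\]
\item[(ii)] If $\dal_cu^*=0$ and $(u^*,\pa_tu^*)|_{t=0}=(\phi,\psi)$, then
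\[
E_c[u^*](t,x)\le C\jb{t+r}^{-1}\Phi_{\kappa-1}(ct,r)\,B_{\kappa+1,1}[\phi,\psi;c](t,x).
\]
\end{enumerate}
\end{theorem}

This contains the whole of the theorem of Katayama and Kubo.

\begin{corollary}[{\cite[Theorem 2.1]{KK08}}]\label{KKThm}
Let $1\le\kappa\le2$ and $\mu>0$. With $u$ and $u^*$ as above,
\begin{align}
\jb{r}\jb{t+r}\jb{ct-r}^{\kappa-1}|\Dpc u|&\le C\log(2+t+r)\,A_{\kappa,\mu,2}[G;c],\label{KK1}\\
\jb{r}\jb{t+r}\jb{ct-r}^{\kappa-1}|\Dpc u^*|&\le C B_{\kappa+\mu+1,2}[\phi,\psi;c].\label{KK2}
\end{align}
If $1<\kappa<2$ and $\delta>0$, then for $r>\delta t$ we also have
\begin{equation}\label{KK3}
\jb{t+r}^2\jb{ct-r}^{\kappa-1}|\Dpc u|\le C_\delta A_{\kappa,\mu,2}[G;c].
\end{equation}
\end{corollary}

\begin{proof}
Both $A$ and $B$ increase with $s$. Part (i) gives \eqref{KK1} because $\Phi_0(ct,r)\le C\log(2+t+r)$, and it gives \eqref{KK3} because $\jb{t+r}\le C_\delta\jb{r}$ for $r>\delta t$. Part (ii), with $\kappa+\mu>1$ in place of $\kappa$, gives \eqref{KK2}.
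\end{proof}

{\it Remark}.
(1) Theorem~\ref{Main} uses one derivative fewer than Corollary~\ref{KKThm} and puts no upper bound on $\kappa$. For $\kappa>1$ it has no logarithm, even in the region $r\le\delta t$.
\smallskip

\noindent
(2) For $\kappa=1$ the logarithm in (i) cannot be dropped. Take $c=c_1=1$, $N=1$, and $G=r^{-2}\chi(r-t)$, where $0\le\chi\in C_0^\infty((1,2))$ and $\chi\not\equiv0$. Then $A_{1,\mu,s}[G;1]$ is bounded for every $s$. On the cone $r=t$, d'Alembert's formula gives, for large $t$,
\begin{align*}
ru&=\frac12\int_0^t\!\!\int_\tau^{2t-\tau}\frac{\chi(\lambda-\tau)}{\lambda}\,d\lambda\,d\tau\ge C^{-1}\log t,\\
D_{+,1}(ru)&=\int_0^t\frac{\chi(2t-2\tau)}{2t-\tau}\,d\tau=O(t^{-1}).
\end{align*}
Since $rD_{+,1}u=D_{+,1}(ru)-u$, we get $|D_{+,1}u|\ge C^{-1}t^{-2}\log t$ there.
\medskip

Section~\ref{sec3} contains the entire proof of Theorem~\ref{Main}; it assumes only the formulas of Kirchhoff and Duhamel. Section~\ref{sec4} is the application to Theorem~\ref{Global}.

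\section{Proof of Theorem \ref{Main}}\label{sec3}

Taking $ct$ as the time variable replaces $c$ by $1$ and $c_j$ by $c_j/c$, and changes the other quantities only by bounded factors. So let $c=1$, and write $D_+=\pa_t+\pa_r$ and $E=E_1$. Because $rD_+v=D_+(rv)-v$, we have
\begin{equation}\label{reduce}
E[v]\le C\bigl(|v|_1+|D_+(rv)|\bigr).
\end{equation}

Fix $\omega\in S^2$ and let $x=r\omega$. We parametrize the sphere $|y-x|=t$ by
\[
y=r\omega+tn,\qquad n=\omega\cos\theta+\eta\sin\theta,
\]
where $0\le\theta\le\pi$ and $\eta$ runs over the unit circle orthogonal to $\omega$. With $dm=(4\pi)^{-1}d\theta\,d\eta$, Kirchhoff's formula for the free wave with data $(0,\psi)$ reads
\begin{equation}\label{Kirchhoff}
W[\psi](t,x)=\int t\sin\theta\;\psi(y)\,dm.
\end{equation}
The generator of rotations in the plane of $\omega$ and $\eta$ is
\[
R=(\omega\cdot y)\,\eta\cdot\nabla_y-(\eta\cdot y)\,\omega\cdot\nabla_y
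=\sum_{j<k}(\omega_j\eta_k-\omega_k\eta_j)\Omega_{jk}.
\]
Its coefficients in the last expression are bounded by $1$ and do not depend on $(t,r,\theta)$.

\begin{lemma}\label{Identity}
For every smooth function $\psi$ on $\R^3$,
\begin{equation}\label{Id}
D_+\bigl(rW[\psi]\bigr)(t,x)=(t+r)\psi\bigl((t+r)\omega\bigr)+\int t(1+\cos\theta)(R\psi)(y)\,dm.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta$, and regard $f=\psi(y)$ as a function of $(t,r,\theta)$. With $p=\omega\cdot\nabla\psi(y)$ and $q=\eta\cdot\nabla\psi(y)$, the chain rule gives
\[
D_+f=(1+\cos\theta)p+q\sin\theta,\qquad
\pa_\theta f=t(q\cos\theta-p\sin\theta),\qquad
R\psi=rq+\pa_\theta f.
\]
Using $\sin^2\theta=(1+\cos\theta)(1-\cos\theta)$, we find
\[
rt\sin\theta\,D_+f=(1+\cos\theta)\,r(tq-\pa_\theta f)
=(1+\cos\theta)\bigl(tR\psi-(t+r)\pa_\theta f\bigr).
\]
As $D_+(rt)=t+r$, this is the same as
\[
D_+(rt\sin\theta\,f)=t(1+\cos\theta)R\psi-(t+r)\,\pa_\theta\bigl((1+\cos\theta)f\bigr).
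\]
Integrate against $dm$. The last term contributes only at $\theta=0$, where $y=(t+r)\omega$, and \eqref{Id} follows.
\end{proof}

The factors $\sin\theta$ in \eqref{Kirchhoff} and $1+\cos\theta$ in \eqref{Id} are both at most $2\cos(\theta/2)$, so one estimate serves for both integrals. For a continuous function $h\ge0$, put
\[
J[h](t,r)=h(t+r)+\int_{|t-r|}^{t+r}\frac{h(\lambda)}{\sqrt{2r(t+r-\lambda)}}\,d\lambda.
\]

\begin{lemma}\label{Integral}
We have
\begin{equation}\label{Ja}
\int t\cos\frac\theta2\;\frac{h(|y|)}{|y|}\,dm\le J[h](t,r),
\end{equation}
and, for $\kappa\ge1$,
\begin{equation}\label{Jb}
J\bigl[\jb{\cdot}^{-\kappa}\bigr](t,r)\le C\jb{t+r}^{-1}\Phi_{\kappa-1}(t,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $a=t+r$ and $\lambda=|y|=(t^2+r^2+2tr\cos\theta)^{1/2}$. As $\theta$ goes from $0$ to $\pi$, $\lambda$ decreases from $a$ to $|t-r|$, and
\[
t\cos\frac\theta2\;\frac{d\theta}{\lambda}=-\frac{d\lambda}{2r\sin(\theta/2)}.
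\]
Moreover $a-\lambda\le a-y\cdot n=2r\sin^2(\theta/2)$, that is, $2r\sin(\theta/2)\ge\sqrt{2r(a-\lambda)}$. This proves \eqref{Ja}.

On the interval of integration in $J$ we have $0\le a-\lambda\le2r$, so the kernel has integral at most $2$. Hence the first term of $J[\jb{\cdot}^{-\kappa}]$, together with the part of the integral where $1+\lambda\ge(1+a)/2$, is at most $C\jb{a}^{-\kappa}$. In the remaining part, $\sqrt{2r(a-\lambda)}\ge a-\lambda\ge(1+a)/2$. Therefore
\[
J\bigl[\jb{\cdot}^{-\kappa}\bigr](t,r)\le C\jb{a}^{-\kappa}+C\jb{a}^{-1}\int_{|t-r|}^a\jb{\lambda}^{-\kappa}d\lambda,
\]
which gives \eqref{Jb}.
\end{proof}

By \eqref{Kirchhoff}, \eqref{Id}, and \eqref{Ja},
\begin{equation}\label{Basic}
\begin{aligned}
|W[\psi](t,x)|&\le CJ[h](t,r)&&\mbox{if }\ |y|\,|\psi(y)|\le h(|y|),\\
|D_+(rW[\psi])(t,x)|&\le CJ[h](t,r)&&\mbox{if }\ |y|\,|\psi(y)|_1\le h(|y|),
\end{aligned}
\end{equation}
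where the conditions are needed only on the sphere $|y-x|=t$.

\medskip
{\it Proof of} (i). Duhamel's formula is $u(t,x)=\int_0^tW[G(\tau,\cdot)](t-\tau,x)\,d\tau$. Since $W[\psi]$ vanishes at time $0$, the operator $v\mapsto D_+(rv)$ passes under the integral sign. Each $Z_au$ is given by the same formula with $Z_aG$ in place of $G$, plus the term $W[G(0,\cdot)]$ when $Z_a=\pa_t$.

Put $A=A_{\kappa,\mu,1}[G;1](t,x)$. On the backward cone $|y-x|=t-\tau$ we have $|y|\,|G(\tau,y)|_1\le A\,g_\tau(\tau+|y|)$, where
\[
g_\tau(\sigma)=\jb{\sigma}^{-\kappa}\sum_{j=0}^N\jb{(1+c_j)\tau-\sigma}^{-1-\mu}.
\]
The substitution $\sigma=\tau+\lambda$ and the inequality $\tau+|t-\tau-r|\ge|t-r|$ show that
\[
J[g_\tau(\tau+\cdot)](t-\tau,r)\le J[g_\tau](t,r).
\]
So \eqref{reduce} and \eqref{Basic} yield
\[
E[u](t,x)\le CA\,J\Bigl[g_0+\int_0^tg_\tau\,d\tau\Bigr](t,r).
\]
Because $\mu>0$ and $1+c_j\ge1$, the function in brackets is at most $C\jb{\sigma}^{-\kappa}$. Now (i) follows from \eqref{Jb}.

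\medskip
{\it Proof of} (ii). We have $u^*=\pa_tW[\phi]+W[\psi]$ and $\pa_tu^*=W[\Delta\phi]+\pa_tW[\psi]$, and $\pa_j$ ($j\ge1$) and $\Omega_{jk}$ commute with $W$. Thus $Z^\alpha u^*$ ($|\alpha|\le1$) and $D_+(ru^*)$ are given by \eqref{Kirchhoff}, \eqref{Id}, and their first derivatives in $t$. Such a derivative either removes the factor $t$ or $t+r$, or applies $n\cdot\nabla$ to the data.

Put $B=B_{\kappa+1,1}[\phi,\psi;1](t,x)$, so that $|\phi(y)|_2+|\psi(y)|_1\le B\jb{|y|}^{-\kappa-1}$ for $|y-x|=t$. By \eqref{reduce} we obtain
\[
E[u^*](t,x)\le CB\Bigl(\jb{t+r}^{-\kappa}+(1+t)\int\cos\frac\theta2\;\jb{|y|}^{-\kappa-1}dm\Bigr).
\]
The expression in parentheses is at most $CJ[\jb{\cdot}^{-\kappa}](t,r)$. For $t\ge1$ this follows from \eqref{Ja}, and for $t\le1$ from $|y|\ge t+r-2$. Hence \eqref{Jb} gives (ii), and Theorem~\ref{Main} is proved.
\qed

\section{Proof of Theorem \ref{Global}}\label{sec4}

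We follow the scheme of \cite[section 4]{KK08}. Since Theorem~\ref{Main} has no loss for $\kappa>1$, neither a cutoff to the wave zone nor a separate weighted estimate of $\pa u$ is needed. Again let $c=1$.

We take for granted the usual local theory for \eqref{system} (see \cite{Hor97}): there is a unique smooth local solution, it propagates with finite speed, and it can be continued while it stays small in $C^2$. We also use the energy inequality recalled below, and the Sobolev inequality \cite{Kla87}
\begin{equation}\label{Sob}
\jb{r}|v(x)|\le C\bigl\||v|_2\bigr\|_{L^2(\R^3)}.
\end{equation}

For a solution $u$ on $[0,T)\times\R^3$, set $e_k=\sum_{|\alpha|\le k}E[Z^\alpha u]$, and suppose that
\begin{equation}\label{boot}
e_9\le M\ve\jb{t+r}^{-1}\jb{t-r}^{-1}\qquad(0\le t<T).
\end{equation}
Here $M\ge1$ is large and $M\ve\le1$ is small; in particular $\jb{r}e_9\le1$. By the continuity argument, it is enough to recover \eqref{boot} with $M/2$ in place of $M$. The constants $C$ below may depend on $f$, $g$, and $F$, but not on $M$, $\ve$, or $T$.

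We begin with the nonlinearity. From $\pa_j=\omega_j(D_+-\pa_t)+r^{-1}\sum_k\omega_k\Omega_{kj}$ and $|\Omega_{kj}v|\le Cr\jb{r}^{-1}|v|_1$, we get
\[
\pa v=(1,-\omega)\,\pa_tv+O\bigl(\jb{r}^{-1}E[v]\bigr).
\]
A null form $Q$ vanishes when both gradients are multiples of $(1,-\omega)$, so
\[
\jb{r}|Q(v,v')|\le CE[v]E[v'].
\]
Also, $Z^\alpha Q(v,v')$ is a linear combination of null forms in $(Z^\beta v,Z^\gamma v')$ with $|\beta|+|\gamma|\le|\alpha|$. For $k\le17$, the terms $H$ of order three and higher in $F$ satisfy $|H|_k\le Ce_9^2|u|_{k+2}$. Here $|u|_{k+2}$ is bounded both by $Ce_{k+1}$ and by $|u|+C\jb{r}|\pa u|_{k+1}$. Consequently, for $k\le17$,
\begin{align}
\jb{r}|F|_k&\le Ce_9\,e_{k+1},\label{F1}\\
|F|_k&\le Ce_9|\pa u|_{k+1}+Ce_9^3.\label{F2}
\end{align}

Next we bound the energy. For $|\alpha|\le17$, write
\[
\dal_1Z^\alpha u_i-\sum_{j,k,a}c^{ij}_{ka}\pa_k\pa_aZ^\alpha u_j=F_{i,\alpha}.
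\]
The terms of highest order in $Z^\alpha F_i$ have been moved to the left, so the derivation of \eqref{F2} gives $|F_{i,\alpha}|\le Ce_9|\pa u|_{17}+Ce_9^3$. The coefficients $c^{ij}_{ka}$ are symmetric and small. The energy inequality therefore provides a function $\mathcal E(t)$, equivalent to $\||\pa u(t)|_{17}\|_{L^2}$, such that
\[
\mathcal E'\le C\sum\|\pa(c^{ij}_{ka})\|_{L^\infty}\mathcal E+C\sum\|F_{i,\alpha}\|_{L^2}
\le \frac{CM\ve}{1+t}\,\mathcal E+\frac{CM^3\ve^3}{(1+t)^2},
\]
where the last step uses \eqref{boot}. For small $M\ve$, Gronwall's lemma gives $\mathcal E\le CM\ve(1+t)^{1/10}$. Then \eqref{Sob} bounds $\jb{r}|\pa u|_{15}$ by $CM\ve(1+t)^{1/10}$, and \eqref{F2} yields
\begin{equation}\label{start}
r|F|_{14}\le CM^2\ve^2\jb{t+r}^{-9/10}\jb{t-r}^{-1}.
\end{equation}

It remains to improve the decay. We have $\dal_1Z^\alpha u=Z^\alpha F$, and the data of $Z^\alpha u$ are $O(\ve)$ with fixed compact support. Apply Theorem~\ref{Main} with $N=1$, $c_1=1$, and $\mu=1/10$. For $\kappa>1$ it gives
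\begin{equation}\label{linear}
e_k\le C\jb{t+r}^{-1}\jb{t-r}^{1-\kappa}\bigl(\ve+A_{\kappa,1/10,k+1}[F;1]\bigr).
\end{equation}
We use this three times, noting that $w(t,r)\le\jb{t-r}$ and that $\tau+|y|\le t+r$ in the backward cone of $(t,x)$.

First, \eqref{start} gives $A_{11/10,1/10,14}[F;1]\le CM^2\ve^2\jb{t+r}^{3/10}$, so
\[
e_{13}\le CM\ve\jb{t+r}^{-7/10}.
\]
Second, \eqref{F1} now gives $r|F|_{12}\le CM^2\ve^2\jb{t+r}^{-17/10}\jb{t-r}^{-1}$. Hence $A_{11/10,1/10,12}[F;1]\le CM^2\ve^2$, and
\[
e_{11}\le CM\ve\jb{t+r}^{-1}\jb{t-r}^{-1/10}.
\]
Third, \eqref{F1} gives $r|F|_{10}\le CM^2\ve^2\jb{t+r}^{-2}\jb{t-r}^{-11/10}$. Hence $A_{2,1/10,10}[F;1]\le CM^2\ve^2$, and \eqref{linear} with $\kappa=2$ shows that
\[
e_9\le C_1(\ve+M^2\ve^2)\jb{t+r}^{-1}\jb{t-r}^{-1}
\]
with $C_1$ independent of $M$, $\ve$, and $T$. Choose $M\ge4C_1$, and then $\ve$ so small that $C_1M\ve\le1/4$. This gives \eqref{boot} with $M/2$, as required.
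\qed

\begin{thebibliography}{99}

\bibitem{AZ22} J.~Anderson and S.~Zbarsky, {\it Global stability for nonlinear wave equations satisfying a generalized null condition}, arXiv:2212.01184.

\bibitem{Asa86} F.~Asakura, {\it Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions}, Comm. Partial Differential Equations {\bf 11} (1986), 1459--1487.

\bibitem{Chr86} D.~Christodoulou, {\it Global solutions of nonlinear hyperbolic equations for small initial data}, Comm. Pure Appl. Math. {\bf 39} (1986), 267--282.

\bibitem{FM22} M.~Facci and J.~Metcalfe, {\it Global existence for quasilinear wave equations satisfying the null condition}, arXiv:2208.12659.

\bibitem{Hor97} L.~H\"ormander, {\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.

\bibitem{Joh79} F.~John, {\it Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. {\bf 28} (1979), 235--268.

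\bibitem{Joh83} F.~John, {\it Lower bounds for the life span of solutions of nonlinear wave equations in three dimensions}, Comm. Pure Appl. Math. {\bf 36} (1983), 1--35.

\bibitem{KK08} S.~Katayama and H.~Kubo, {\it Decay estimates of a tangential derivative to the light cone for the wave equation and their application}, SIAM J. Math. Anal. {\bf 39} (2008), 1851--1862; arXiv:0706.4158.

\bibitem{KK08b} S.~Katayama and H.~Kubo, {\it An alternative proof of global existence for nonlinear wave equations in an exterior domain}, J. Math. Soc. Japan {\bf 60} (2008), 1135--1170.

\bibitem{KY06} S.~Katayama and K.~Yokoyama, {\it Global small amplitude solutions to systems of nonlinear wave equations with multiple speeds}, Osaka J. Math. {\bf 43} (2006), 283--326.

\bibitem{Kla86} S.~Klainerman, {\it The null condition and global existence to nonlinear wave equations}, Lectures in Appl. Math. {\bf 23}, Amer. Math. Soc., Providence, RI, 1986, 293--326.

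\bibitem{Kla87} S.~Klainerman, {\it Remarks on the global Sobolev inequalities in the Minkowski space $\R^{n+1}$}, Comm. Pure Appl. Math. {\bf 40} (1987), 111--117.

\bibitem{Kov87} M.~Kovalyov, {\it Long-time behaviour of solutions of a system of nonlinear wave equations}, Comm. Partial Differential Equations {\bf 12} (1987), 471--501.

\bibitem{KuY01} K.~Kubota and K.~Yokoyama, {\it Global existence of classical solutions to systems of nonlinear wave equations with different speeds of propagation}, Japan. J. Math. {\bf 27} (2001), 113--202.

\bibitem{Szp07} N.~Szpak, {\it Simple proof of a useful pointwise estimate for the wave equation}, arXiv:0708.2801.

\bibitem{Yok00} K.~Yokoyama, {\it Global existence of classical solutions to systems of wave equations with critical nonlinearity in three space dimensions}, J. Math. Soc. Japan {\bf 52} (2000), 609--632.

\end{thebibliography}
\end{document}
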